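# Exact alignment with a random string in subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the problem of aligning a string $x$ of length $n$ with a string $Y$ of $O(n)$ i.i.d. letters. The strings are unrelated, so their distance is typically of order $n$, and the known exact algorithms take quadratic time up to logarithms.

We show that all but a polynomially small fraction of the dynamic programming table can be discarded without losing the optimum. This holds for every $x$, on average over one scalar cost parameter. If the end of $Y$ is free, the time is $\tilde O(n^{7/4})$. If both ends are fixed and the gap costs drift linearly along $x$, the time is $\tilde O(n^{13/7})$. Both bounds stay subquadratic when the parameter is perturbed by only $n^{-1/2+c}$.

When $x$ is also i.i.d., no averaging is needed. The first problem is subquadratic outside a set of gap costs of Hausdorff dimension zero, and the second for every positive drift. Also, for every alphabet there is a nontrivial ratio of lengths at which the ordinary edit distance can be computed in time $\tilde O(n^{7/4})$. The case of equal lengths and constant costs is not settled.

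## 1. Introduction

Consider two strings $x=x_1\cdots x_n$ and $Y=Y_1\cdots Y_m$ over a finite alphabet $\mathcal A$, and a weight function $w:\mathcal A^2\to[0,1]$. An *alignment* is a sequence of integers $0\le J_0\le J_1\le\dots\le J_n\le m$. Row $i$ consumes the letters $Y_{J_{i-1}+1},\dots,Y_{J_i}$, and $x_i$ is paired with the first of them, if there is one. The weight of $J$ is

$$W(J)=\sum_{i=1}^n w(x_i,Y_{J_{i-1}+1})\,1\{J_i>J_{i-1}\}.\tag{1.1}$$

Let $L(x,Y)$ be the largest weight subject to $J_n=m$. Equivalently, it is the largest weight of an order-preserving matching between the two strings. For $w(a,b)=1\{a=b\}$, it is the length of a longest common subsequence (LCS). For $w(a,b)=\frac12(1+1\{a=b\})$, the edit distance is $n+m-2L(x,Y)$.

The standard way to compute $L$ is to fill in an $n\times m$ table. Tabulation saves logarithmic factors [14]. Under the Orthogonal Vectors Hypothesis, no algorithm saves a power of $n$ on all inputs [1, 4, 7]. Faster exact algorithms exist when the strings are close [20], or when one is nearly a subsequence of the other [21].

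Unrelated strings typically have neither property. This raises the question of whether exact alignment is truly subquadratic when one or both of the strings are random.

### 1.1. The model

We assume that

$$Y_1,\dots,Y_m\ \text{are i.i.d.},\qquad \min_{a\in\mathcal A}P(Y_1=a)\ge q>0,\qquad 1\le m\le Kn,\tag{1.2}$$

where $q$ and $K$ are fixed. Until Section 4, $x$ is an arbitrary deterministic string. Running times count arithmetic operations and comparisons on real numbers. We study two problems.

**Free-end alignment.** Given $\lambda>0$, maximize

$$W(J)-\lambda J_n.\tag{1.3}$$

With the edit distance weights, this finds the prefix of $Y$ closest to $x$ when an insertion costs $2\lambda$, a deletion $2-2\lambda$ and a substitution $1$.

**Global alignment.** Given $\theta$, maximize

$$S_\theta(J)=W(J)+\theta A(J)\quad\text{subject to }J_n=m,\qquad A(J)=\frac1n\sum_{i=0}^{n-1}J_i.\tag{1.4}$$

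Summation by parts gives

$$m-A(J)=\sum_{i=1}^n\frac in\,(J_i-J_{i-1}).\tag{1.5}$$

So, with the same weights, (1.4) computes the edit distance in which an insertion after $x_i$ costs $1+2\theta i/n$, deleting $x_i$ costs $1-2\theta i/n$, and a substitution costs $1$. We call $\theta$ the *drift*.

### 1.2. Screening the table

Our procedures choose an interval $U_i$ of columns in each row $i$, and optimize over the alignments with $J_i\in U_i$ for all $i$. Let $T_i(j)$ be the largest weight of $(J_0,\dots,J_i)$ with $J_i=j$ and $J_r\in U_r$ for $r<i$. Then $T_0=0$, and $T_i(j)$ is the largest of

$$T_{i-1}(j)\ \ (\text{if }j\in U_{i-1}),\qquad T_{i-1}(a)+w(x_i,Y_{a+1})\ \ (a\in U_{i-1},\ a<j).\tag{1.6}$$

With a running maximum, row $i$ costs $O(1+|U_{i-1}|+|U_i|)$. The same holds when a term depending only on $(i,J_i)$ is added, as in (1.4). We therefore need two properties:

- *Sure screening* (a term from [9]). With high probability, every optimal alignment stays in the intervals.
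- *Small size.* The sum $\sum_i|U_i|$ is polynomially smaller than $n^2$.

The first comes from the randomness of $Y$: pieces of $Y$ of equal length are almost interchangeable. The second comes from the convexity of the optimal value in $\lambda$ or $\theta$.

### 1.3. Main results

The running times are as follows, with $\tilde O$ hiding logarithmic factors. In each case the output is exactly optimal with high probability.

| String $x$ | Problem | Parameter | Time | Statement |
|---|---|---|---|---|
| arbitrary | free-end | $\lambda$ averaged over an interval of length $\delta$ | $\tilde O(n^{7/4}\delta^{-1/2})$ | Theorem 2.1 |
| arbitrary | global | $\theta$ averaged over $[\delta,2\delta]$ | $\tilde O(n^{13/7}\delta^{-2/7})$ | Theorem 3.1 |
| i.i.d. | free-end | almost every $\lambda$ | $\tilde O(n^{7/4})$ | Theorem 4.1 |
| i.i.d. | free-end | $\lambda$ outside a set of dimension $0$ | $O(n^{2-c(\lambda)})$ | Theorem 4.1 |
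| i.i.d. | global | every $\theta\in(0,1/2]$ | $\tilde O(n^{13/7})$ | Theorem 4.2 |
| uniform | edit distance, LCS | some nontrivial ratio $m/n$ | $\tilde O(n^{7/4})$ | Corollary 4.1 |

These results stop short of the best-known case of the question, which is $m=n$ and $\theta=0$. The ratio in the last line is not explicit. Also, the procedures do not certify that their output is optimal.

### 1.4. Connection to recent literature

For worst-case strings, $(1+\varepsilon)$-approximations of the edit distance can now be computed well below quadratic time [13, 17]. For smoothed or pseudorandom strings, fast approximations were given in [3, 12]. The work closest to our model is that of Boroujeni, Seddighin and Seddighin [6], who obtain a $(1+o(1))$-approximation in truly subquadratic time when one string is random. Their other string may depend on the random one, while ours may not. None of these algorithms finds the exact optimum.

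Ganesh and Sy [10] compute the exact edit distance in near-linear time between a random string and a lightly mutated copy. They find an approximate alignment and then search near it, as we do in Section 3. Their analysis uses the planted alignment, which unrelated strings lack.

The rule of Section 2 is a beam search, related to the X-drop heuristic [22]. Perturbing the objective to separate an optimum from its competitors is familiar from smoothed analysis [5]. Lemma 3.2 is an approximate form of the monotonicity principle of Topkis [19].

Section 4 uses ideas from percolation. Alexander [2] bounded the rate of convergence of the mean LCS; see also Rhee [18]. Houdré and Matzinger [11] showed that optimal alignments are close to the diagonal, under assumptions on the limit curve. The exponent $3/4$, and the observation that a convex shape has some curved direction, go back to Newman and Piza [16]. Theorem 4.1(b) adapts their argument.

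To our knowledge, no truly subquadratic exact algorithm was known in any of the settings in the table.

### 1.5. Contents

Section 2 treats the free-end problem, and Section 3 the global problem. Section 4 specializes to two random strings. Proofs are in Section 5.

Throughout, $n$ is sufficiently large, and $C$ is a constant that depends only on the fixed parameters and may change between occurrences. We write $Y_{(s,t]}=Y_{s+1}\cdots Y_t$, and

$$\nabla_\eta^2F(t)=F(t+\eta)+F(t-\eta)-2F(t),\qquad \epsilon_n=3\sqrt{(n+m)\log n}.$$

## 2. Row screening and the free-end problem

Fix $\lambda_0>0$ and suppose $\lambda\ge\lambda_0$. A maximizer of (1.3) has $\lambda J_n\le n$. We therefore take $m=\lceil n/\lambda_0\rceil$, since further letters of $Y$ would never be used.

*Row screening* computes $T_i$ from (1.6), one row at a time. It takes $U_i$ to be the smallest interval containing every $j$ with

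$$T_i(j)-\lambda j\ \ge\ \max_{j'}\{T_i(j')-\lambda j'\}-2\epsilon_n.\tag{2.1}$$

It returns an alignment attaining the maximum in row $n$. The function $T_i$ is $-\infty$ to the left of $U_{i-1}$ and constant to its right. Hence $U_i$ can be found within the cost of (1.6), and the total time is $O(\sum_i|U_i|)$.

### 2.1. The sure screening property

Let

$$M_i(\lambda)=\max_{0\le j\le m}\{L(x_{(0,i]},Y_{(0,j]})-\lambda j\}$$

be the row maximum without screening.

**Lemma 2.1 (Sure screening).** *With probability at least $1-n^{-10}$, the following hold for all $\lambda\ge\lambda_0$ and all $i$. Every maximizer $J$ of (1.3) has $J_i\in U_i$, and both endpoints $j$ of $U_i$ satisfy*

$$L(x_{(0,i]},Y_{(0,j]})-\lambda j\ge M_i(\lambda)-4\epsilon_n.$$

The reason is that a prefix far behind the leader of its row cannot catch up, because the two face nearly equally good continuations.

### 2.2. The size of the intervals

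The next lemma is deterministic.

**Lemma 2.2.** *Let $F$ be a function on a set of reals, and let $M(\lambda)=\sup_j\{F(j)-\lambda j\}$ be finite at $\lambda$ and $\lambda\pm\eta$. Then the set of $j$ with $F(j)-\lambda j\ge M(\lambda)-t$ has diameter at most*

$$\big(\nabla^2_\eta M(\lambda)+2t\big)/\eta.$$

*Moreover, if a convex function $G$ on $\mathbb R$ has all its slopes in an interval of length $m$, then $\int_{\mathbb R}\nabla_\eta^2G\le m\eta^2$.*

### 2.3. Upper bound

**Theorem 2.1.** *Assume (1.2), and let $x$ be arbitrary. With probability at least $1-n^{-10}$, row screening returns a maximizer of (1.3) for every $\lambda\ge\lambda_0$. On the same event, its running time averaged over $\lambda$ in any subinterval of $[\lambda_0,\infty)$ of length $\delta\le1$ is*

$$O\big(n^{7/4}\,\delta^{-1/2}\log^{1/4}n\big).$$

Randomness in $\lambda$ alone would not give this result. For the LCS weights and any fixed $\lambda\in(0,1)$, appending a long run of a new letter to both strings reduces the worst-case LCS problem to (1.3).

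## 3. Two-sided screening and the global problem

When $J_n=m$ is prescribed, the leader of a row may have used the wrong number of letters, so the argument above does not apply. Instead, we solve the problem roughly at drifts $\theta-\eta$ and $\theta+\eta$, and search between the two solutions.

Write $V(\theta)$ for the maximum in (1.4). It is convex on $\mathbb R$, with slopes in $[0,m]$. Call $J$ *$\Gamma$-optimal at $\theta$* if $J_n=m$ and $S_\theta(J)\ge V(\theta)-\Gamma$.

### 3.1. From rough alignments to an exact one

The two lemmas here hold for arbitrary strings. Let $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

**Lemma 3.1.** *Any two alignments satisfy $W(J\wedge J')+W(J\vee J')\ge W(J)+W(J')$.*

Let $J^\pm$ be $\Gamma$-optimal at $\theta\pm\eta$. Set $J^-_i=0$ for $i<0$ and $J^+_i=m$ for $i>n$. Let $d=\lceil\sqrt{n\Gamma/\eta}\,\rceil$, $U_n=\{m\}$, and

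$$U_i=[\,J^-_{i-d}-d,\ J^+_{i+d}+d\,]\cap[0,m],\qquad 0\le i<n.\tag{3.1}$$

**Lemma 3.2 (Sure screening).** *Every maximizer $J$ of (1.4) has $J_i\in U_i$ for all $i$, and*

$$\sum_{i<n}|U_i|\le \frac n\eta\big(\nabla^2_{2\eta}V(\theta)+2\Gamma\big)+2dm+(2d+1)n.\tag{3.2}$$

### 3.2. Finding a rough alignment

We cut $x$ into blocks of length $\ell$ and align each block only with the beginning of $Y$. Since $Y$ is random, this predicts how the block would score against any other piece of the same length. It then remains to divide $Y$ among the blocks. Put

$$B=\lceil n/\ell\rceil,\qquad r=\lceil\sqrt\ell\,\rceil,\qquad \Gamma=12\sqrt{Bm\log n}+2rB=O\big(n\sqrt{(\log n)/\ell}\big).\tag{3.3}$$

**Lemma 3.3.** *Assume (1.2). Let $x$ be arbitrary, $0<\theta\le1$ and $1\le\ell\le n$. In time $O((n\ell+n^2/\ell)\log n)$, one can compute an alignment that is $\Gamma$-optimal at $\theta$ with probability at least $1-n^{-11}$.*

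### 3.3. Upper bound

Let $n^{-1/2}\le\delta\le1/4$ and $\theta\in[\delta,2\delta]$. *Two-sided screening* is the following procedure.

1. Set $\ell=\lceil n^{6/7}\delta^{-2/7}\rceil$, take $\Gamma$ from (3.3), and set $\eta=(\Gamma\delta^2/n)^{1/3}$. If $\eta\ge\delta$, fill in the whole table and stop.
2. Compute $J^\pm$ by Lemma 3.3 at the drifts $\theta\pm\eta$.
3. Maximize $S_\theta$ within the intervals (3.1). If no alignment fits in them, return $J^+$.

**Theorem 3.1.** *Assume (1.2), and let $x$ be arbitrary. For every $\theta\in[\delta,2\delta]$, two-sided screening returns a maximizer of (1.4) with probability at least $1-n^{-10}$. If $\theta$ is uniform on $[\delta,2\delta]$ and independent of $Y$, its expected running time is*

$$O\big(n^{13/7}\,\delta^{-2/7}\log n\big).$$

## 4. Two random strings

In this section, $x=X$ has i.i.d. letters and is independent of $Y$. The two letter distributions and $w$ are fixed. The convex functions above are then close to deterministic limits, and this lets us treat individual values of $\lambda$ and $\theta$.

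### 4.1. The limit curve

Let $f(i,j)=E\,L(X_{(0,i]},Y_{(0,j]})$. The following is a version of Alexander's bound [2]. We include a proof for general weights.

**Lemma 4.1.** *The limit $g(v)=\lim_n f(n,\lfloor vn\rfloor)/n$ exists for $v\ge0$. It is concave, nondecreasing, $1$-Lipschitz, and constant on $[1/q,\infty)$. With probability at least $1-n^{-11}$, every substring $X'$ of $X$ and every substring $Y'$ of $Y$, of lengths $i\ge1$ and $j\ge0$, satisfy*

$$|L(X',Y')-i\,g(j/i)|\le C\sqrt{(i+j)\log n}.\tag{4.1}$$

For $\lambda>0$, let $H(\lambda)=\max_{v\ge0}\{g(v)-\lambda v\}$. This function is convex, with slopes in $[-1/q,0]$. So $\nu=H''$ is a measure on $(0,\infty)$ of mass at most $1/q$, and

$$\nabla_\eta^2H(\lambda)\le\eta\,\nu([\lambda-\eta,\lambda+\eta]),\qquad 0<\eta<\lambda.\tag{4.2}$$

### 4.2. Constant gap costs

For $0<\beta\le1$, introduce

$$E_\beta=\Big\{\lambda>0:\ \limsup_{\eta\to0}\eta^{-\beta}\nu([\lambda-\eta,\lambda+\eta])=\infty\Big\},\qquad \kappa=1-\frac{\beta}{2+2\beta}.$$

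**Theorem 4.1.** *The set $E_\beta$ has $\beta$-dimensional Hausdorff measure zero. Fix $\lambda\in(0,\infty)\setminus E_\beta$. Each of the following holds with probability at least $1-n^{-9}$.*

*(a) Row screening, with $\lambda_0=\lambda$, solves (1.3) in time $O(n^{1+\kappa}\log^{1/4}n)$.*

*(b) Let $v$ maximize $g(v)-\lambda v$, and let $m=\lfloor vn\rfloor$. Every maximizer of $W$ subject to $J_n=m$ satisfies $\max_i|J_i-vi|\le Cn^{\kappa}\log^{1/4}n$.*

Taking $\beta=1$ gives the exponent $7/4$ for almost every $\lambda$. The exponent is below $2$ for every $\lambda$ outside $\bigcap_\beta E_\beta$, which has Hausdorff dimension zero.

Part (b) applies to the usual unit costs.

**Corollary 4.1.** *Let both strings be uniform over $k\ge2$ letters. For the edit distance, and likewise for the LCS, there is a $v\in(1/k,k)$ such that the following holds with probability $1-o(1)$ when $m=\lfloor vn\rfloor$. Dynamic programming on the band $|j-vi|\le n^{3/4}\log n$ gives the exact value in time $O(n^{7/4}\log n)$. Moreover, $\min(n,m)-L(X,Y)\ge cn$ for a constant $c>0$.*

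The last assertion means that the bounds of [20, 21] are quadratic on these inputs.

### 4.3. Drifting gap costs

With a positive drift, the cost of a letter of $Y$ sweeps through an interval as $i$ goes from $0$ to $n$. The alignment thus averages over $\lambda$ by itself, and no exceptional values remain.

**Theorem 4.2.** *Fix $\theta\in(0,1/2]$, and let $1\le m\le Kn$. With probability at least $1-n^{-9}$, two-sided screening with $\delta=\theta/2$ solves (1.4) in time $O(n^{13/7}\log n)$.*

### 4.4. Discussion

Theorem 4.1(b) would settle the case $m=n$, $\theta=0$ if some supporting slope of $g$ at $v=1$ were positive and outside $\bigcap_\beta E_\beta$. We have not proved this. The obstacle is the possibility that $g$ agrees with its tangent at $v=1$ to infinite order, which convexity alone cannot exclude.

## 5. Proofs

We use McDiarmid's inequality [15]. Let $Z$ be a function of $N$ independent variables, and suppose that changing one variable changes $Z$ by at most $1$. Then $Ee^{t(Z-EZ)}\le e^{Nt^2/8}$ for all real $t$. In particular,

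$$P\big(|Z-EZ|>3\sqrt{N\log n}\big)\le2n^{-18}.\tag{5.1}$$

Each letter enters at most one term of (1.1), so this applies to all the optimal scores below.

### 5.1. Proof of Lemma 2.1

The mean of $L(x_{(i,n]},Y_{(s,s+h]})$ does not depend on $s$. Apply (5.1) to the $O(n^3)$ triples $(i,s,h)$. With probability at least $1-n^{-10}$,

$$|L(x_{(i,n]},Y_{(s,s+h]})-L(x_{(i,n]},Y_{(s',s'+h]})|\le2\epsilon_n\tag{5.2}$$

whenever $s+h\le m$ and $s'+h\le m$. This event does not involve $\lambda$.

Let $J$ maximize (1.3). Let $W_i$ be the sum of its first $i$ terms in (1.1), and put $h=J_n-J_i$. Replacing $J_{i+1},\dots,J_n$ by $J_i$ cannot improve the score, so $\lambda h\le n-i$. Let $s$ attain $M_i(\lambda)$. Since $M_i(\lambda)\ge0$, we have $\lambda s\le i$. Hence $s+h\le n/\lambda\le m$.

Match $x_{(0,i]}$ optimally with $Y_{(0,s]}$, and $x_{(i,n]}$ optimally with $Y_{(s,s+h]}$. Comparing the result with $J$ gives

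$$M_i(\lambda)+L(x_{(i,n]},Y_{(s,s+h]})-\lambda h\ \le\ W_i-\lambda J_i+L(x_{(i,n]},Y_{(J_i,J_n]})-\lambda h.$$

By (5.2), $W_i-\lambda J_i\ge M_i(\lambda)-2\epsilon_n$.

Now use induction on $i$. If $J_r\in U_r$ for all $r<i$, then $T_i(J_i)\ge W_i$. Also, $T_i(j)\le L(x_{(0,i]},Y_{(0,j]})$ for every $j$. So the maximum in (2.1) lies between $M_i(\lambda)-2\epsilon_n$ and $M_i(\lambda)$. The upper bound shows that $J_i$ satisfies (2.1). The lower bound gives the claim about the endpoints. ∎

### 5.2. Proofs of Lemma 2.2 and Theorem 2.1

If $j$ and $j'$ belong to the set in Lemma 2.2, then

$$M(\lambda-\eta)\ge M(\lambda)-t+\eta j,\qquad M(\lambda+\eta)\ge M(\lambda)-t-\eta j'.$$

Adding these bounds $j-j'$. For the second claim, integrate the identity $\nabla^2_\eta G(\lambda)=\int(\eta-|z-\lambda|)^+\,G''(dz)$ over $\lambda$. ∎

On the event of Lemma 2.1, an optimal alignment survives, so the output is optimal. Lemma 2.2 gives

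$$|U_i|\le1+\big(\nabla_\eta^2M_i(\lambda)+8\epsilon_n\big)/\eta.\tag{5.3}$$

The slopes of $M_i$ lie in $[-m,0]$. So the average of the right side over an interval of length $\delta$ is at most $1+m\eta/\delta+8\epsilon_n/\eta$. Take $\eta=\sqrt{\epsilon_n\delta/m}$ and sum over $i$. This proves Theorem 2.1. ∎

### 5.3. Proof of Lemma 3.1

Consider row $i$. Write $(a,b)=(J_{i-1},J_i)$ and $(a',b')=(J'_{i-1},J'_i)$, and assume $a\le a'$ by symmetry. If $a=a'$ or $b\le b'$, the two sides have the same terms in this row.

Otherwise $a<a'\le b'<b$. The new pairs $(a,b')$ and $(a',b)$ then contribute $w(x_i,Y_{a+1})+w(x_i,Y_{a'+1})$. The old pairs contribute at most this amount, because $w\ge0$. ∎

### 5.4. Proof of Lemma 3.2

Let $e=n^{-1}\sum_{i<n}(J_i-J_i^+)^+$. Then $A(J\wedge J^+)=A(J)-e$ and $A(J\vee J^+)=A(J^+)+e$. By Lemma 3.1,

$$\begin{aligned}V(\theta)+V(\theta+\eta)&\ge S_\theta(J\wedge J^+)+S_{\theta+\eta}(J\vee J^+)\\&\ge S_\theta(J)+S_{\theta+\eta}(J^+)+\eta e.\end{aligned}$$

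So $\eta e\le\Gamma$. The same argument, with $J\vee J^-$ at $\theta$ and $J\wedge J^-$ at $\theta-\eta$, handles the other side. Thus

$$\sum_{i<n}(J_i-J_i^+)^+\le d^2,\qquad\sum_{i<n}(J_i^--J_i)^+\le d^2.\tag{5.4}$$

Suppose that $J_i>J^+_{i+d}+d$. Then $i+d<n$, since $J_i\le m$. By monotonicity, $J_r-J_r^+>d$ for all $i\le r\le i+d$, which contradicts (5.4). Likewise, if $i<n$ and $J_i<J^-_{i-d}-d$, then $i\ge d$ and the rows $i-d,\dots,i$ contradict (5.4). Hence $J_i\in U_i$.

In particular, each interval is nonempty, and $|U_i|\le J^+_{i+d}-J^-_{i-d}+2d+1$. Shifting the index by $d$ changes $\sum_{i<n}J_i^\pm$ by at most $dm$. Therefore

$$\sum_{i<n}|U_i|\le n\big(A(J^+)-A(J^-)\big)+2dm+(2d+1)n.$$

Finally, test $J^\pm$ at the drifts $\theta\pm2\eta$:

$$V(\theta\pm2\eta)\ge V(\theta\pm\eta)-\Gamma\pm\eta A(J^\pm).$$

Add these two inequalities and use $V(\theta+\eta)+V(\theta-\eta)\ge2V(\theta)$. This gives $\eta(A(J^+)-A(J^-))\le\nabla^2_{2\eta}V(\theta)+2\Gamma$, and (3.2) follows. ∎

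### 5.5. Proof of Lemma 3.3

*Step 1: block scores.* Let $i_b=\min(b\ell,n)$ and $\ell_b=i_b-i_{b-1}$. For $s\le t$, let $\Phi_b(s,t)$ be the maximum of

$$\sum_{i=i_{b-1}+1}^{i_b}\Big[w(x_i,Y_{J_{i-1}+1})1\{J_i>J_{i-1}\}+\frac\theta n(J_{i-1}-s)\Big]$$

over $s=J_{i_{b-1}}\le\dots\le J_{i_b}=t$. For $\mathbf s=(s_0,\dots,s_B)$ with $0\le s_0\le\dots\le s_B=m$, put

$$\Psi(\mathbf s)=\sum_{b=1}^B\Big[\Phi_b(s_{b-1},s_b)+\frac{\theta\ell_b}{n}s_{b-1}\Big],\qquad \hat\Psi(\mathbf s)=\sum_{b=1}^B\Big[\Phi_b(0,s_b-s_{b-1})+\frac{\theta\ell_b}{n}s_{b-1}\Big].$$

Then $\Psi(\mathbf s)$ is the best score among alignments with $J_{i_b}=s_b$ for all $b$.

We also have

$$0\le\Phi_b(s,t+1)-\Phi_b(s,t)\le2.\tag{5.5}$$

For the lower bound, raise the last coordinate from $t$ to $t+1$. For the upper bound, truncate all coordinates at $t$. This loses at most one pair, and at most $\theta\ell/n\le1$ from the second term.

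*Step 2: two likely events.* The quantity $\Phi_b(s,s+j)$ is the same function of $Y_{(s,s+j]}$ for every $s$. By (5.1), except with probability $O(n^{-15})$,

$$|\Phi_b(s,s+j)-\Phi_b(0,j)|\le6\sqrt{j\log n}\quad\text{for all }b,s,j.$$

By the Cauchy–Schwarz inequality, this implies

$$|\Psi(\mathbf s)-\hat\Psi(\mathbf s)|\le6\sqrt{Bm\log n}\quad\text{for all }\mathbf s.\tag{5.6}$$

Let $R=\lceil13q^{-1}\log n\rceil$. Except with probability at most $m|\mathcal A|(1-q)^R=O(n^{-12})$, every window of $R$ consecutive letters of $Y$ contains the whole alphabet. Assume both events.

*Step 3: an optimal alignment has short rows.* Let $J$ maximize (1.4), and suppose that $J_i-J_{i-1}>R$. Then some $j$ with $J_{i-1}+1<j\le J_i$ has $Y_j=Y_{J_{i-1}+1}$. Raise $J_{i-1}$ to $j-1$. The weight of row $i$ is unchanged, that of row $i-1$ (if $i>1$) does not decrease, and $A(J)$ increases. Since $\theta>0$, this is a contradiction. So $s_b^*=J_{i_b}$ satisfies $s_b^*-s^*_{b-1}\le R\ell$.

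*Step 4: the algorithm.* Let $\hat{\mathbf s}$ maximize $\hat\Psi$ over the sequences with entries in $\{m,m-r,m-2r,\dots\}\cap[0,m]$ and increments at most $R\ell+r$. Return an alignment of score $\Psi(\hat{\mathbf s})$.

Rounding each $s_b^*$ up to this grid gives an admissible sequence, and changes each increment by less than $r$. By (5.5), $\hat\Psi(\hat{\mathbf s})\ge\hat\Psi(\mathbf s^*)-2rB$. Using (5.6) twice,

$$\Psi(\hat{\mathbf s})\ge\Psi(\mathbf s^*)-\Gamma=V(\theta)-\Gamma.$$

For each block, one pass of (1.6) gives $\Phi_b(0,j)$ for all $j\le\min(m,R\ell+r)$. These passes cost $O(n\ell R)$ in total. Dynamic programming on the grid finds $\hat{\mathbf s}$ in time $O\big(B(m/r+1)(R\ell/r+2)\big)=O(n^2R/\ell)$. Aligning each block with its assigned piece costs $O(\ell m+n)$. ∎

### 5.6. Proof of Theorem 3.1

Put $Z=n^{5/3}(\Gamma/\delta)^{1/3}$. The choice of $\ell$ gives $\Gamma=O(n^{4/7}\delta^{1/7}\sqrt{\log n})$, and so

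$$Z=O(n^{13/7}\delta^{-2/7}\log^{1/6}n).$$

If $\eta\ge\delta$, then $\Gamma\ge n\delta$. In that case $n^2\le Z$, and the whole table is within the time bound.

Otherwise $0<\theta\pm\eta\le1$, and Lemma 3.3 applies. Its two calls cost $O(n^{13/7}\delta^{-2/7}\log n)$, and both succeed with probability at least $1-2n^{-11}$. When they do, Lemma 3.2 shows that the output is optimal and that (3.2) holds.

Since $\Gamma<n\delta$, we have $n\Gamma/\eta\le Z$ and $nd=O(Z)$. By Lemma 2.2, for every $Y$ the average over $\theta\in[\delta,2\delta]$ of $(n/\eta)\nabla^2_{2\eta}V(\theta)$ is at most $4nm\eta/\delta=O(Z)$. If a call fails, the last step still costs only $O(n^2)$, which contributes $o(1)$ to the expectation. ∎

### 5.7. Proof of Lemma 4.1

The function $f$ is superadditive. It is also nondecreasing and $1$-Lipschitz in each argument. Fekete's lemma gives the limit $g(v)$ for rational $v$, together with $f(i,j)\le i\,g(j/i)$. The Lipschitz bound extends the limit to all $v$.

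For concavity, let $j\ge1$. Take an alignment of $X_{(0,i]}$ that is optimal subject to $J_i=j+1$, and one that is optimal subject to $J'_0\ge1$ and $J'_i=j$. Lemma 3.1 gives

$$L(X_{(0,i]},Y_{(0,j+1]})+L(X_{(0,i]},Y_{(1,j]})\le L(X_{(0,i]},Y_{(0,j]})+L(X_{(0,i]},Y_{(1,j+1]}).$$

Taking expectations, $f(i,j+1)+f(i,j-1)\le2f(i,j)$. So $f(i,\cdot)$ and $g$ are concave.

Next, pair each $X_i$ in turn with the next occurrence in $Y$ of a letter maximizing $w(X_i,\cdot)$. The mean waiting time is at most $1/q$. By the law of large numbers and continuity, $g(v)$ equals its trivial upper bound $E\max_bw(X_1,b)$ for all $v\ge1/q$.

For the rate, note that

$$L(X_{(0,2i]},Y_{(0,2j]})=\max_{0\le a\le2j}\big\{L(X_{(0,i]},Y_{(0,a]})+L(X_{(i,2i]},Y_{(a,2j]})\big\}.$$

By concavity, each sum on the right has mean at most $2f(i,j)$. Each depends on $2(i+j)$ letters. The exponential moment bound for a maximum of $2j+1$ such variables gives

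$$f(2i,2j)\le2f(i,j)+\sqrt{(i+j)\log(2j+1)}.$$

Apply this at $(2^pi,2^pj)$, divide by $2^{p+1}$, and sum over $p\ge0$. We obtain

$$0\le i\,g(j/i)-f(i,j)\le C\sqrt{(i+j)\log(i+j+1)}.$$

Together with (5.1) for the $O(n^4)$ pairs of substrings, this proves (4.1). ∎

### 5.8. Proof of Theorem 4.1

Fix $t>0$. Each point of $E_\beta$ is the center of intervals of arbitrarily small radius $\eta$ and $\nu$-measure at least $t\eta^\beta$. By the Vitali covering lemma, some disjoint family of such intervals covers $E_\beta$ after fivefold enlargement. Their radii satisfy $\sum\eta^\beta\le1/(qt)$. Letting $t\to\infty$ shows that $E_\beta$ has $\beta$-dimensional measure zero.

Fix $\lambda\notin E_\beta$. By (4.2), $\nabla^2_\eta H(\lambda)\le C\eta^{1+\beta}$ for small $\eta$. For $\eta=(\epsilon_n/n)^{1/(1+\beta)}$, it follows that

$$\big(n\nabla_\eta^2H(\lambda)+C\epsilon_n\big)/\eta\le Cn^\kappa\log^{1/4}n.\tag{5.7}$$

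Let $v$ attain $H(\lambda)$, and note that $v\le1/\lambda$. We work on the event (4.1).

(a) We have $M_i(\lambda\pm\eta)\le iH(\lambda\pm\eta)+C\epsilon_n$. Taking $j=\lfloor vi\rfloor$ gives $M_i(\lambda)\ge iH(\lambda)-C\epsilon_n$. Apply Lemma 2.1 conditionally on $X$. The output is then optimal, and (5.3) and (5.7) give $|U_i|\le Cn^\kappa\log^{1/4}n$ for all $i$.

(b) Let $J$ be optimal. Then $W(J)-\lambda m\ge nH(\lambda)-C\epsilon_n$. The weight of the rows after $i$, minus $\lambda(m-J_i)$, is at most $(n-i)H(\lambda)+C\epsilon_n$. For $i=0$, this gives $\lambda J_0\le C\epsilon_n$. For $i\ge1$, it gives

$$i\,g(J_i/i)-\lambda J_i\ge iH(\lambda)-C\epsilon_n.$$

The same inequality holds with $vi$ in place of $J_i$. Apply Lemma 2.2 to $F(j)=i\,g(j/i)$ on $[0,\infty)$, and use (5.7). ∎

### 5.9. Proof of Corollary 4.1

For both weight functions, $g(v)\le\min(1,v)$. If $g$ were affine on $[1/k,k]$, interpolation between the endpoints would give $g(1)\le2/(k+1)$. This fails in both cases.

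- For the edit distance weights, pairing $X_i$ with $Y_i$ gives $g(1)\ge(k+1)/(2k)>2/(k+1)$.
- For the LCS, Chvátal and Sankoff [8] proved that $g(1)\ge2k^2/(k^3+2k-1)$, which also exceeds $2/(k+1)$.

So the interval $\big(g'(k-),\,g'((1/k)+)\big)$ is nonempty, and it contains some $\lambda\notin E_1$. The corresponding $v$ lies in $(1/k,k)$. Theorem 4.1(b) with $\beta=1$ proves the first assertion.

For the second, suppose $v\ge1$. If $L(X,Y)\ge(1-t)n$, then at least $(1-2t)n$ pairs consist of equal letters. A fixed word of length $p$ is a subsequence of $Y$ with probability $P(\mathrm{Bin}(m,1/k)\ge p)$. With $p=\lceil(1-2t)n\rceil$, the event therefore has probability at most

$$\binom np P\big(\mathrm{Bin}(m,1/k)\ge p\big).$$

Since $v<k$, this is exponentially small when $t$ is small enough. If $v<1$, exchange the roles of the strings. ∎

### 5.10. Proof of Theorem 4.2

Correctness follows from Theorem 3.1, conditionally on $X$. In view of Section 5.6, it remains to bound $(n/\eta)\nabla^2_{2\eta}V(\theta)$. Here $\eta$ lies between constant multiples of $n^{-1/7}$ and $n^{-1/7}\log^{1/6}n$.

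For the analysis only, cut $X$ into blocks of length $\lceil n^{2/3}\rceil$, the last possibly shorter. Let block $b$ have length $n_b$ and end at row $nt_b$. For $0<\tau\le1$, define

$$\tilde V(\tau)=\max\Big\{\sum_bn_b\big(g(v_b)-\tau t_bv_b\big):\ v_b\ge0,\ \sum_bn_bv_b\le m\Big\}.$$

We claim that on the event (4.1), for all such $\tau$,

$$|V(\tau)-\tau m-\tilde V(\tau)|\le Cn^{2/3}\sqrt{\log n}.\tag{5.8}$$

Two errors enter. In (1.5), replacing $i/n$ by $t_b$ within block $b$ changes the sum by $O(n^{2/3})$. For any disjoint pieces of $Y$ assigned to the $O(n^{1/3})$ blocks, the errors in (4.1) add up to $O(n^{2/3}\sqrt{\log n})$, by the Cauchy–Schwarz inequality.

For the upper bound on $V$, let $n_bv_b$ be the number of letters that an optimal alignment consumes in block $b$. For the lower bound, take optimal $v_b$. Give the blocks consecutive pieces of lengths $\lfloor n_bv_b\rfloor$ at the end of $Y$, and leave the initial letters to row $0$. Align each block optimally with its piece. Lowering the block's initial coordinate to the start of its piece loses at most $1$, and the blocks can then be joined. Rounding the lengths costs $O(1)$ per block. This proves (5.8).

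Since $g$ is concave and $m>0$, Lagrange duality gives

$$\tilde V(\tau)=\min_{\mu\ge0}\Big\{\mu m+\sum_bn_bH(\mu+\tau t_b)\Big\}.$$

Let $\mu$ attain the minimum at $\tau=\theta$, and use the same $\mu$ at $\tau=\theta\pm h$, where $h=2\eta<\theta$. By (4.2),

$$\nabla^2_h\tilde V(\theta)\le h\int\sum_bn_b\,1\{|z-\mu-\theta t_b|\le h\}\,\nu(dz)\le\frac hq\Big(\frac{2hn}{\theta}+\lceil n^{2/3}\rceil\Big).$$

Combining this with (5.8),

$$\frac n\eta\nabla^2_{2\eta}V(\theta)\le C\Big(n^2\eta+\frac{n^{5/3}\sqrt{\log n}}{\eta}\Big)=O(n^{13/7}\log n).\qquad∎$$

## References

[1] Abboud, A., Backurs, A. and Vassilevska Williams, V. (2015). Tight hardness results for LCS and other sequence similarity measures. *Proc. FOCS*.

[2] Alexander, K. S. (1994). The rate of convergence of the mean length of the longest common subsequence. *Ann. Appl. Probab.* **4** 1074–1082.

[3] Andoni, A. and Krauthgamer, R. (2012). The smoothed complexity of edit distance. *ACM Trans. Algorithms* **8**.

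[4] Backurs, A. and Indyk, P. (2018). Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). *SIAM J. Comput.* **47** 1087–1097.

[5] Beier, R. and Vöcking, B. (2006). Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.* **35** 855–881.

[6] Boroujeni, M., Seddighin, M. and Seddighin, S. (2020). Improved algorithms for edit distance and LCS: beyond worst case. *Proc. SODA*.

[7] Bringmann, K. and Künnemann, M. (2015). Quadratic conditional lower bounds for string problems and dynamic time warping. *Proc. FOCS*.

[8] Chvátal, V. and Sankoff, D. (1975). Longest common subsequences of two random sequences. *J. Appl. Probab.* **12** 306–315.

[9] Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. *J. R. Stat. Soc. Ser. B* **70** 849–911.

[10] Ganesh, A. and Sy, A. (2020). Near-linear time edit distance for indel channels. *Proc. WABI*.

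[11] Houdré, C. and Matzinger, H. Closeness to the diagonal for longest common subsequences in random words. arXiv:0911.2031.

[12] Kuszmaul, W. (2019). Efficiently approximating edit distance between pseudorandom strings. *Proc. SODA*.

[13] Mao, X. and Rubinstein, A. (2026). Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time. arXiv:2603.29702.

[14] Masek, W. J. and Paterson, M. S. (1980). A faster algorithm computing string edit distances. *J. Comput. System Sci.* **20** 18–31.

[15] McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics* 148–188. Cambridge Univ. Press.

[16] Newman, C. M. and Piza, M. S. T. (1995). Divergence of shape fluctuations in two dimensions. *Ann. Probab.* **23** 977–1005.

[17] OpenAI (2026). An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math.

[18] Rhee, W. T. (1995). On rates of convergence for common subsequences and first passage time. *Ann. Appl. Probab.* **5** 44–48.

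[19] Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Oper. Res.* **26** 305–321.

[20] Ukkonen, E. (1985). Algorithms for approximate string matching. *Inform. and Control* **64** 100–118.

[21] Wu, S., Manber, U., Myers, G. and Miller, W. (1990). An O(NP) sequence comparison algorithm. *Inform. Process. Lett.* **35** 317–323.

[22] Zhang, Z., Berman, P. and Miller, W. (1998). Alignments without low-scoring regions. *J. Comput. Biol.* **5** 197–210.
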